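\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\trdeg}{trdeg}
\title{Hilbert's tenth problem over $\Q$ for a quadric and a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
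\begin{abstract}
We determine the degrees $d_1\ge\cdots\ge d_r\ge2$ for which every recursively enumerable subset of every $\Q^n$ is the projection of the rational solutions of $r$ equations of these degrees. This holds exactly when $d_1\ge4$, or $d_1=3$ and $r\ge2$. In particular, Hilbert's tenth problem over $\Q$ is undecidable for one quadratic and one cubic equation, and it remains so for forms.

A single cubic equation cannot define $\Z$. The least number of quadratic equations defining $\Z^n$ lies between $(n/5)^{1/3}$ and $n+O(1)$. The constructions combine the Diophantine definition of $\Z$ in $\Q$ with the case of equality in the Cauchy--Schwarz inequality. The obstructions come from the unirationality of cubics and from the circle method. Under standard conjectures, we also show that a quadric and a cubic is the smallest undecidable pair of equations.
\end{abstract}
\maketitle
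\tableofcontents

\section{Introduction}

A system of polynomial equations over $\Q$ \emph{defines} a set $S\subseteq\Q^n$ if $S$ is the image of its rational solutions under projection to the first $n$ coordinates. Bhargava and Burungale have shown that $\Z$ can be defined in this way, and hence so can every recursively enumerable set \cite[Theorem~1 and Corollary~1.2]{BB}. By Skolem's reduction, one may use either a long system of quadratic equations or a single quartic. At the other extreme, a single quadratic equation is decidable by the Hasse--Minkowski theorem.

We ask what happens in between, when both the number of equations and their degrees are fixed and the number of unknowns is arbitrary.

\begin{definition}
Let $d_1\ge\cdots\ge d_r\ge2$. A system has \emph{type} $(d_1,\ldots,d_r)$ if it consists of $r$ equations $f_i=0$ over $\Q$ with $\deg f_i\le d_i$. The type is \emph{universal} if, for every $n$, every recursively enumerable subset of $\Q^n$ is defined by a system of that type.
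\end{definition}

\begin{maintheorem}\label{thm:main}
The type $(d_1,\ldots,d_r)$ is universal if and only if $d_1\ge4$, or $d_1=3$ and $r\ge2$. More precisely:
\begin{enumerate}
\item Every recursively enumerable subset of $\Q^n$ is defined by one cubic and one quadratic equation.
\item No single equation of degree at most three defines $\Z$.
\item There is an absolute constant $e$ such that every recursively enumerable subset of $\Q^n$ is defined by $n+e$ quadratic equations.
\item If $r$ equations of degree at most two define $\Z^n$, then $n\le5r^3$.
\end{enumerate}
\end{maintheorem}

The theorem is unconditional. The same constructions have the following consequences for the decision problem.

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item For some $m$, rational solvability of systems of type $(3,2)$ in $m$ unknowns is undecidable.
\item No algorithm decides whether a quadratic form and a cubic form over $\Q$ have a common non-trivial rational zero.
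\item If rational solvability of equations in $N$ unknowns is undecidable, so is that of systems of $N+2$ quadratic equations.
\end{enumerate}
\end{corollary}

Sun's preprints give $N=27$ \cite{Sun27} and, as reported in \cite{PN}, $N=17$ \cite{Sun17}. The latter value yields undecidability for nineteen quadratic equations. We have not checked those proofs, and no other statement here depends on them.

For at most two equations, the threshold in Theorem~\ref{thm:main} should also be the threshold of undecidability. We prove this under two standard conjectures:
\begin{itemize}
\item[(CT)] On every smooth projective geometrically rationally connected variety over $\Q$, the rational points are dense in the Brauer--Manin set \cite{CT03}.
\item[(Sh)] Elliptic curves over $\Q$ have finite Tate--Shafarevich groups.
\end{itemize}

\begin{maintheorem}\label{thm:decision}
Assume \textup{(CT)} and \textup{(Sh)}, and let $r\le2$. Rational solvability of systems of type $(d_1,\ldots,d_r)$ is undecidable if and only if the type is universal.
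\end{maintheorem}

\begin{remark*}
These results sharpen the form of the equations in \cite{BB}. They use its main theorem as an input and are much less deep than that theorem. Our classification is complete for definability but not for decidability. The types $(3)$ and $(2,2)$ are settled here only conditionally, and systems of between three and eighteen quadrics are left open. We obtain no new bound for the least dimension in which rational points are undecidable.
\end{remark*}

\subsection{Outline of the proof}
In each construction, one polynomial is non-negative on the real zeros of the others. Its vanishing then imposes arbitrarily many conditions at once.

\textbf{A quadric and a cubic} (\S\ref{sec:pair}). The relations $y_{ij}=x_ix_j$ are equivalent to the vanishing of $\sum(y_{ij}-x_ix_j)^2$. The quartic part of this sum is the square of $\sum x_i^2$. Giving that one quadratic form a name lowers the degree to three.

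\textbf{Few quadrics} (\S\ref{sec:few}). A vector of monomials in $t_1,\ldots,t_N$ is characterized, up to scale, by the proportionality of $N+1$ of its subvectors. We express this through their inner products. The number of equations is $N+2$, whatever the degree of the monomials.

\textbf{Obstructions} (\S\ref{sec:obstructions}). An integer-valued function must be constant along any connected real family in which rational points are dense. For a cubic, such families come from unirationality or from the group law. For quadrics of large rank, they come from the circle method at a non-singular point. At a singular point, or when the rank is small, we remove one equation at the cost of boundedly many parameters.

\textbf{Algorithms} (\S\ref{sec:decision}). For one cubic or two quadrics, the singular rational points can be treated directly. The other rational points lie on rationally connected varieties or on cones over curves of genus one.

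\subsection{Relation to other works}
Undecidability over $\Q$ was announced by OpenAI \cite{OAI}. For Diophantine definitions of $\Z$ other than \cite{BB}, see \cite{PN} and its references. Those works seek to lower the number of unknowns. Fehm and Hu \cite{FH} prove that one bound on the number of unknowns serves for all Diophantine subsets of all $\Q^n$. Theorem~\ref{thm:main}(3) uses their result, and part~(4) shows that there is no analogous bound on the number of quadrics.

The idea of encoding a problem in the maximum of a cubic form on a sphere is due to Nesterov, who used it to prove NP-hardness \cite{Nes03}. Stratifying a system of few quadrics by the rank of its linear combinations is a standard device in real algebraic geometry \cite{Bar93,GP05} and in the circle method \cite{Sch82}. The deduction of an algorithm from the Brauer--Manin obstruction is also well known \cite{Poo06}.

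\subsection*{Notation}
We write $\langle\,,\rangle$ and $|\cdot|$ for the Euclidean inner product and norm. Matrices are regarded as vectors of their entries, so that $\langle Y,xx^{\mathsf T}\rangle=x^{\mathsf T}Yx$ and $|xx^{\mathsf T}|=|x|^2$. Every non-negative rational number equals $|w|^2$ for some $w\in\Q^4$.

\section{A quadric and a cubic}\label{sec:pair}

We first treat affine equations and then forms.

\begin{proposition}\label{prop:pair}
From any system defining $S\subseteq\Q^n$ one can compute a system of type $(3,2)$ defining $S$.
\end{proposition}

\begin{proof}
By naming intermediate products, we may assume that the given equations have degree at most two. Let their unknowns be $x=(x_1,\ldots,x_m)$, with the coordinates of $S$ listed first. The equations then have the form $\ell_k(x,xx^{\mathsf T})=0$, where each $\ell_k(x,Y)$ is an affine-linear function of $x$ and of an $m\times m$ matrix $Y$. Consider
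\begin{equation}\label{eq:pair}
u=|x|^2,\qquad
u^2-2x^{\mathsf T}Yx+|Y|^2+\sum_k\ell_k(x,Y)^2=0.
\end{equation}
These equations have degrees two and three in $(x,Y,u)$. Given the first, the left side of the second equals
\[
|Y-xx^{\mathsf T}|^2+\sum_k\ell_k(x,Y)^2.
\]
Hence the rational solutions of \eqref{eq:pair} are exactly the triples $(x,xx^{\mathsf T},|x|^2)$ with $x$ a solution of the given system.
\end{proof}

Homogenizing \eqref{eq:pair} creates solutions at infinity. For forms we therefore use an ellipsoid in place of the paraboloid.

\begin{proposition}\label{prop:forms}
From any projective variety $V$ over $\Q$ one can compute a quadratic form and a cubic form which have a common non-trivial rational zero if and only if $V(\Q)\ne\varnothing$.
\end{proposition}

\begin{proof}
\emph{Unit vectors.} After a Veronese embedding, $V$ is the zero set of quadratic forms in a vector $v$. Add two vectors $w,w'$ of four unknowns each, and the equation
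\[
|w|^2+2|w'|^2=|v|^2.
\]
Let $\mathcal V$ be the resulting cone, with coordinates $x=(v,w,w')$. A non-zero rational point of $\mathcal V$ has $v\ne0$, so gives a point of $V(\Q)$.

Conversely, let $v\ne0$ represent a point of $V(\Q)$. Choose $\rho\in\Q$ with $\tfrac32|v|^2\le\rho^2\le2|v|^2$, and choose $w,w'$ with
\[
|w|^2=2\rho^2-3|v|^2,\qquad |w'|^2=2|v|^2-\rho^2.
\]
Then $(v,w,w')/\rho$ lies on $\mathcal V$ and has norm one. Thus $V(\Q)\ne\varnothing$ if and only if $\mathcal V$ contains a rational unit vector.

\emph{The two forms.} The equations of $\mathcal V$ are linear in $xx^{\mathsf T}$. They say that $xx^{\mathsf T}\in W$ for a certain rational subspace $W$ of the symmetric matrices. With $Y$ ranging over $W$, consider
\begin{equation}\label{eq:forms}
2|x|^2+|Y|^2=3x_0^2,\qquad x^{\mathsf T}Yx=x_0^3.
\end{equation}
A non-trivial rational solution has $x_0\ne0$, so we may scale it to have $x_0=1$. The Cauchy--Schwarz inequality and the inequality of the means give
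\[
1=\langle Y,xx^{\mathsf T}\rangle^2\le|x|^2\,|x|^2\,|Y|^2
\le\left(\frac{2|x|^2+|Y|^2}{3}\right)^3=1.
\]
Therefore $|x|=|Y|=1$. Since $\langle Y,xx^{\mathsf T}\rangle=1$, it follows that $Y=xx^{\mathsf T}$. So $x$ is a unit vector on $\mathcal V$. Conversely, any such vector gives the solution $(x_0,x,Y)=(1,x,xx^{\mathsf T})$.
\end{proof}

\section{Few quadrics}\label{sec:few}

The next construction exchanges the number of unknowns of an equation for the number of equations in a quadratic system.

\begin{proposition}\label{prop:few}
From any $f\in\Q[t_1,\ldots,t_N]$ one can compute $N+2$ quadratic equations defining $\{t\in\Q^N:f(t)=0\}$.
\end{proposition}

\begin{proof}
Choose an odd $D\ge1$ with $\deg f\le D+1$. Let $C$ be the number of monomials in $t$ of degree at most $D$, and put
\[
g(t)=C\,(1+|t|^2)^{(D+1)/2}.
\]
Introduce an unknown $\mu_\alpha$ for each monomial $t^\alpha$ of degree at most $D+1$. For a polynomial $h$ of degree at most $D+1$, let $L(h)$ be the linear form obtained by replacing each $t^\alpha$ by $\mu_\alpha$. Introduce also vectors $p_0,\ldots,p_N$ of four unknowns each. With $e_i$ the $i$-th unit multi-index, set
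\[
z=\bigl((\mu_\alpha)_{\deg t^\alpha\le D},\,p_0\bigr),\qquad
y_i=\bigl((\mu_{\alpha+e_i})_{\deg t^\alpha\le D},\,p_i\bigr)\quad(1\le i\le N).
\]
The required equations are
\begin{equation}\label{eq:few}
\begin{gathered}
|z|^2=1,\qquad \langle y_i,z\rangle=t_i\quad(1\le i\le N),\\
\sum_{i=1}^N\bigl(|y_i|^2-t_i^2\bigr)+L(f)^2+\bigl(L(g)-1\bigr)^2=0.
\end{gathered}
\end{equation}

Suppose that they hold. The first line gives $|y_i|^2-t_i^2=|y_i-t_iz|^2$. The second then gives $y_i=t_iz$ for all $i$, together with $L(f)=0$ and $L(g)=1$. By induction on the degree, $\mu_\alpha=\mu_0t^\alpha$ for all $\alpha$. Thus $\mu_0g(t)=1$ and $\mu_0f(t)=0$, so $f(t)=0$.

Conversely, suppose that $f(t)=0$, and put $\mu_\alpha=t^\alpha/g(t)$. Each $\mu_\alpha$ has absolute value at most $1/C$. The squares of the first $C$ entries of $z$ therefore have sum at most one, and we can choose $p_0\in\Q^4$ with $|z|=1$. Taking $p_i=t_ip_0$ gives a solution of \eqref{eq:few}.
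\end{proof}

\begin{remark}
Prunescu and Negulescu \cite[Theorem~1.1]{PN} define $\Z$ by one polynomial in eleven variables, using the announced proofs of the $abc$ and Vojta conjectures. Granting their result, Proposition~\ref{prop:few} defines $\Z$ by thirteen quadratic equations.
\end{remark}

\section{Obstructions to definability}\label{sec:obstructions}

We now prove the negative assertions of Theorem~\ref{thm:main}, and then assemble its proof.

\subsection{One cubic}
We use Koll\'ar's theorem \cite{Kol02}: a geometrically integral cubic hypersurface over $\Q$, of dimension at least two and not a cone, is unirational over $\Q$ if it has a smooth rational point.

\begin{proposition}\label{prop:cubic}
Let $X\subseteq\A^m$ be defined over $\Q$ by one equation of degree at most three. Let $\ell$ be an affine-linear function over $\Q$ with $\ell(X(\Q))\subseteq\Z$. Then $\ell(X(\Q))$ is finite.
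\end{proposition}

\begin{proof}
Suppose that the image is infinite. Since $\ell$ is integer-valued, it is constant on every rational affine subspace contained in $X$. In particular the equation is non-zero. Passing to a factor, we may assume that it is irreducible over $\Q$.

If the equation factors over $\overline\Q$, it is a product of conjugate linear factors. Its rational zeros then form an affine subspace, which is impossible. Hence $X$ is geometrically integral.

\emph{Cones.} The vertices of the projective closure $\overline X$ form a linear space defined over $\Q$, possibly empty. Suppose that this space meets $\A^m$, and let $x_0$ be an affine rational vertex. Every other rational point of $X$ is joined to $x_0$ by a line in $X$. Then $\ell$ is constant on $X(\Q)$, a contradiction.

All vertices therefore lie at infinity. After a linear change of coordinates, $X=X_0\times\A^k$ with $\overline{X_0}$ not a cone. The function $\ell$ is constant along $\A^k$, so we may replace $X$ by $X_0$. Now $\overline X$ is not a cone, and it has positive dimension and degree two or three.

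\emph{Real families.} If $\overline X$ is a quadric, or a cubic with a singular rational point, projection from a rational point shows that it is rational. If it is any other cubic of dimension at least two, it is unirational by Koll\'ar's theorem. In these cases $\ell$ pulls back to a non-constant rational function on an affine space. That function is integer-valued on the rational points of a non-empty Zariski open set, which contradicts continuity.

A singular geometrically integral plane cubic has exactly one singular point, and that point is rational. So the remaining case is a smooth plane cubic with infinitely many rational points. Take one of them as the origin. The rational points are then dense in the identity component of $\overline X(\R)$. Hence $\ell$ is constant on a real arc, and so on $X$. This is again a contradiction.
\end{proof}

\subsection{Quadrics of large rank}
We use the following theorem of Schmidt \cite{Sch82}; see also \cite{Die15}. Let $F_1,\ldots,F_j$ be integral quadratic forms in $s$ variables, such that every non-trivial rational linear combination has rank greater than $2j^2+3j$. For a box $\mathfrak B\subset\R^s$ with sides of length at most one, the number of common integral zeros in $P\mathfrak B$ is
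\begin{equation}\label{eq:schmidt}
\bigl(\mathfrak S\,\mathfrak J+o(1)\bigr)P^{s-2j}\qquad(P\to\infty).
\end{equation}
Here $\mathfrak S>0$ if the system has a non-singular zero over every $\Q_p$, and $\mathfrak J>0$ if it has a non-singular real zero in the interior of $\mathfrak B$.

\begin{lemma}\label{lem:tangent}
Let $X\subseteq\A^m$ be defined by polynomials $q_1,\ldots,q_j$ over $\Q$ of degree at most two, where $j\ge0$. Suppose that the quadratic part of every non-trivial rational linear combination has rank greater than $2j^2+3j$. Let $x\in X(\Q)$ be a point at which the gradients of the $q_i$ are independent. If an affine-linear map $\pi\colon\A^m\to\A^n$ over $\Q$ satisfies $\pi(X(\Q))\subseteq\Z^n$, then $d\pi$ vanishes on $T_xX$.
\end{lemma}

\begin{proof}
If $j=0$, then $\pi$ is constant. Otherwise clear denominators and homogenize the $q_i$; this does not lower any rank. The vector $(1,x)$ is a non-singular zero over every $\Q_p$, so $\mathfrak S>0$.

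Near $x$, the set $X(\R)$ is a manifold consisting of non-singular zeros. For $y$ in this neighbourhood, apply \eqref{eq:schmidt} to arbitrarily small boxes around $(1,y)$. This shows that $y$ is a limit of points of $X(\Q)$. Hence $\pi$ takes values in $\Z^n$ on the whole neighbourhood, and is locally constant there.
\end{proof}

\subsection{Arbitrary quadrics}
We remove the hypotheses of Lemma~\ref{lem:tangent} by eliminating one equation at a time. Working in an ultrapower lets us count the parameters introduced by their transcendence degree.

\begin{proposition}\label{prop:quadrics}
Let $X\subseteq\A^m$ be defined over $\Q$ by $r$ equations of degree at most two. Let $\pi\colon\A^m\to\A^n$ be affine-linear over $\Q$, with $\pi(X(\Q))\subseteq\Z^n$. Then the Zariski closure of $\pi(X(\Q))$ has dimension at most $5r^3$.
\end{proposition}

\begin{proof}
\emph{A generic point.} Let $Z$ be an irreducible component of the closure. The points of $\pi(X(\Q))$ on $Z$ are Zariski dense in $Z$, and $Z$ has countably many proper closed subsets defined over $\Q$. We can therefore choose $x_1,x_2,\ldots\in X(\Q)$ whose images lie on $Z$ and eventually leave each of these subsets.

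Let $(\Q^*,\Z^*)$ be an ultrapower of $(\Q,\Z)$ by a non-principal ultrafilter on the positive integers. The sequence defines a point $x\in X(\Q^*)$ with
\[
\trdeg\Q(\pi(x))=\dim Z.
\]
By \L o\'s's theorem, $\pi(X(\Q^*))\subseteq(\Z^*)^n$.

\emph{Elimination.} Consider data consisting of
\begin{itemize}
\item a subfield $k\subseteq\Q^*$;
\item an affine subspace $\Lambda\subseteq\A^m$ defined over $k$, with $x\in\Lambda(\Q^*)$;
\item polynomials $q_1,\ldots,q_j$ of degree at most two on $\Lambda$, defined over $k$, which vanish at $x$ and whose common zeros in $\Lambda(\Q^*)$ lie on $X$.
\end{itemize}
We begin with $k=\Q$, $\Lambda=\A^m$ and $j=r$. For $\lambda\in(\Q^*)^j$, write $q_\lambda=\sum\lambda_iq_i$. A non-zero $\lambda$ will always be scaled so that one coordinate is $1$. There are two situations in which we can decrease $j$.

Suppose first that the gradients of the $q_i$ on $\Lambda$ are dependent at $x$. Choose $\lambda\ne0$ with $\nabla q_\lambda(x)=0$. The equations $\nabla q_\lambda=0$ define an affine subspace $\Lambda'\subseteq\Lambda$ over $k'=k(\lambda)$, and it contains $x$. The polynomial $q_\lambda$ is constant on $\Lambda'$, hence zero there.

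Suppose next that, for some $\lambda\ne0$, the quadratic part of $q_\lambda$ has rank $\rho\le2j^2+3j$. This quadratic part is a form in $\rho$ linear forms $\ell_1,\ldots,\ell_\rho$ over $k(\lambda)$. Put
\[
k'=k\bigl(\lambda,\ell_1(x),\ldots,\ell_\rho(x)\bigr).
\]
On the subspace where $\ell_i=\ell_i(x)$ for all $i$, the polynomial $q_\lambda$ has degree at most one. Its zero set there is an affine subspace $\Lambda'$ over $k'$ containing $x$.

In both cases $q_\lambda$ vanishes on $\Lambda'$, so one of the $q_i$ becomes redundant. We obtain new data with $j-1$ polynomials, and
\[
\trdeg(k'/k)\le(j-1)+2j^2+3j\le5j^2.
\]
After at most $r$ steps neither situation occurs, and $\trdeg(k/\Q)\le5r^3$.

\emph{Conclusion.} For fixed dimensions, Lemma~\ref{lem:tangent} is a first-order statement about $(\Q,\Z)$, with all coefficients quantified. It therefore holds in $(\Q^*,\Z^*)$. Apply it to the final data, in affine coordinates on $\Lambda$ over $k$. It shows that $d\pi$ annihilates every vector tangent to $\Lambda$ on which all the $dq_i(x)$ vanish.

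If $\partial$ is a $k$-derivation of $k(x)$, then $\partial x$ is such a vector. Hence $\partial(\pi(x))=0$ for every $\partial$. In characteristic zero this means that $\pi(x)$ is algebraic over $k$. Thus $\dim Z\le\trdeg(k/\Q)\le5r^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every recursively enumerable subset of $\Q^n$ is defined by some system \cite[Corollary~1.2(1)]{BB}. Proposition~\ref{prop:pair} then gives~(1), and Proposition~\ref{prop:cubic} gives~(2).

By \cite[Theorem~1.1]{FH}, there is a constant $e_0$ such that each of these sets has an existential definition with $e_0$ quantifiers. Put the quantifier-free part in disjunctive normal form. One further unknown, shared by all the disjuncts, removes the inequations. Sums of squares and products then give a single equation in $n+e_0+1$ variables. Proposition~\ref{prop:few} gives~(3) with $e=e_0+3$. Since $\Z^n$ is Zariski dense in $\A^n$, Proposition~\ref{prop:quadrics} gives~(4).

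If $d_1\ge4$, the type is universal, because a quadratic system is equivalent to the vanishing of the sum of its squares. If $d_1=3$ and $r\ge2$, it is universal by~(1). The remaining types are $(3)$ and $(2,\ldots,2)$, and these are excluded by~(2) and~(4).
\end{proof}

\section{The decision problem}\label{sec:decision}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For~(1), apply Theorem~\ref{thm:main}(1) to one recursively enumerable subset of $\Z$ which is not recursive, and specialize the free variable. The existence of rational points on projective varieties over $\Q$ is undecidable by \cite[Corollary~1.2(5)]{BB}, so Proposition~\ref{prop:forms} gives~(2). Proposition~\ref{prop:few} gives~(3).
\end{proof}

For Theorem~\ref{thm:decision} we need the following consequence of the two conjectures.

\begin{lemma}\label{lem:algorithm}
Assume \textup{(CT)} and \textup{(Sh)}. Let $Y\subseteq\PP^m$ be a geometrically integral projective variety over $\Q$, and let $H$ be a rational hyperplane not containing $Y$.
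\begin{enumerate}
\item If $Y$ is geometrically unirational, then either $Y(\Q)$ is Zariski dense or $Y$ has no smooth rational point. An algorithm decides which alternative holds.
\item If $Y$ is a smooth curve of genus one, or a cone over such a curve, an algorithm decides whether $Y\setminus H$ has a rational point.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), compute a resolution $\widetilde Y\to Y$ which is an isomorphism over the smooth locus. The Brauer group of $\widetilde Y$ is finite modulo constants, so its Brauer--Manin set is open. By (CT), either this set is empty or the rational points are Zariski dense. Search simultaneously for a rational point of $\widetilde Y$ and for finitely many Brauer classes giving an obstruction, as in \cite[\S5]{Poo06}. Exactly one of the searches terminates.

For~(2), descent under (Sh) determines whether the curve has a rational point. If it does, descent also computes its Mordell--Weil group. If the curve has infinitely many rational points, then $Y(\Q)$ is Zariski dense. Otherwise $Y(\Q)$ is the set of rational points of a computable finite union of linear spaces.
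\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decision}]
A universal type defines a non-recursive set, and so is undecidable. The other types with $r\le2$ are $(2)$, $(3)$ and $(2,2)$. Type $(2)$ is decidable by Hasse--Minkowski. In the two remaining cases, let $X\subseteq\PP^m$ be given by the homogenized equations, and let $H$ be the hyperplane at infinity. We must decide whether $X\setminus H$ has a rational point.

\emph{One cubic.} If $X$ is not geometrically integral, factoring reduces the question to linear equations and single quadratic equations. Suppose that it is geometrically integral. If it has a vertex outside $H$, it has a rational one, and the answer is affirmative. Otherwise project from the space of vertices, so that $X$ is no longer a cone.

If $X$ is a smooth plane cubic, apply Lemma~\ref{lem:algorithm}(2). Otherwise it is geometrically unirational, by \cite{Kol02} or by projection from the singular point of a plane cubic. A singular rational point would make $X$ rational over $\Q$. So the two alternatives in Lemma~\ref{lem:algorithm}(1) are that $X(\Q)$ is dense or that it is empty.

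\emph{Two quadrics.} If the two forms are proportional or have a common factor, the question again reduces to type $(2)$. Otherwise $X$ is a complete intersection of degree four. Let $M_\lambda$, for $\lambda\in\PP^1$, be the associated pencil of symmetric matrices.

A singular rational point of $X$ lies in $\ker M_\lambda$ for some $\lambda\in\PP^1(\Q)$. For the finitely many $\lambda$ at which the rank is less than the generic rank, the intersection of $X$ with this kernel is given by one quadratic equation. These cases are decidable.

For the other $\lambda$, the kernels form a vector bundle. Let $x(\lambda)$ be a local section. Differentiating $M_\lambda x(\lambda)=0$ and multiplying on the left by $x(\lambda)^{\mathsf T}$ shows that both forms vanish at $x(\lambda)$. So these kernels lie in $X$. One of them contains a rational point outside $H$ if and only if the generic kernel is not contained in $H$. This settles the singular points.

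A non-singular rational point of $X$ is a smooth point of a geometrically integral component $Y$. We need only consider components not contained in $H$. If $\deg Y\le2$, then $Y$ is geometrically rational. If $\deg Y=3$, then $Y$ is either a cubic hypersurface in its span, which was treated above, or a variety of minimal degree, which is geometrically rational.

If $\deg Y=4$, then $Y=X$. After projecting from its vertices, we obtain a curve of arithmetic genus one or a non-conical intersection of two quadrics of dimension at least two. The latter is geometrically rational \cite[\S2]{CSS87}, and so is the curve if it is singular. Thus Lemma~\ref{lem:algorithm} applies to every remaining $Y$. It either shows that $Y\setminus H$ has a rational point, or shows that it has no smooth rational point. Together with the treatment of the singular points of $X$, this decides the question.
\end{proof}

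\end{document}
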